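\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\p{\partial}
\def\R{\mathbb R}
\def\e{\epsilon}
\def\n{\mathbf n}
\def\eN{\mathbf e_N}
\def\A{\mathcal A}
\def\M{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{De Giorgi's Conjecture for Stable/Monotone Solutions of Nonlocal Dispersal Equations with Small Dispersal Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
This paper studies the one-dimensional symmetry of entire solutions of the Allen--Cahn equation with nonlocal dispersal. The kernel is smooth, even and compactly supported, and it need not be radial. We first show that, in dimensions $N\le10$, non-planar stable solutions with vanishing dispersal distance produce either a non-planar stable solution of the random dispersal equation or a non-flat stable minimal hypersurface. We next deduce, from the recent classifications of these two objects, that for small dispersal distance all stable solutions are planar when $N\le6$. Finally, we obtain the same conclusion for monotone solutions when $N\le7$. No assumption is made on energy growth, minimality, or limits at infinity.

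\section{Introduction}

Steady states of bistable media are usually described by one of two equations. If individuals move only between adjacent locations, one obtains the random dispersal (or Allen--Cahn) equation
\begin{equation}\label{random}
\Delta u+u-u^3=0,\qquad x\in\R^N.
\end{equation}
If they jump at rate $\nu$ according to an even probability density $k$, one obtains the nonlocal dispersal equation
\begin{equation}\label{nonlocal}
\nu\int_{\R^N}k(y-x)[u(y)-u(x)]dy+u-u^3=0,\qquad x\in\R^N
\end{equation}
(see \cite{BaCh,BFRW}, etc.). Solutions are always understood to be bounded. Write either equation as $Lu=W'(u)$ with $W(s)=\frac14(1-s^2)^2$. A solution is {\it monotone} if one of its directional derivatives is positive everywhere, and {\it stable} if
\begin{equation}\label{stable}
Q(\xi):=\int_{\R^N}\xi\,[-L\xi+W''(u)\xi]\,dx\ge0\qquad\forall\,\xi\in C_c^\infty(\R^N).
\end{equation}
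Monotone solutions are stable.

De Giorgi conjectured that monotone solutions of \eqref{random} depend on one Euclidean variable when $N\le8$. This was proved for $N=2,3$ in \cite{GhGu,AmCa}, and for $N\le8$ in \cite{Sav} for solutions with limits $\pm1$. It fails for $N\ge9$ (see \cite{DKW}). The limit assumption was removed only recently, through the classification of stable solutions in $\R^3$ (see \cite{CFFFS,LLWWWW}) and in $\R^7$ (see \cite{OAI}).

Much less is known about \eqref{nonlocal}. Hamel and Valdinoci \cite{HaVa} proved that, for even compactly supported kernels and general nonlinearities, smooth monotone or stable solutions are one-dimensional when $N=2$ (see also \cite{HRSV,RoSi}). They posed as an open problem whether such results hold in higher dimensions. We know of no published result on \eqref{nonlocal} of this kind for $N\ge3$. For the fractional Laplacian, which is smoothing and scale invariant, there are higher dimensional results for minimizers and for monotone solutions with limits $\pm1$ (see \cite{DSV,Sav2}, etc.).

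Our aim is to answer the question of Hamel and Valdinoci for \eqref{nonlocal} when the dispersal distance is small. We use the idea of Shen and Xie \cite{ShXi}: a properly rescaled nonlocal operator approximates the Laplacian and has a comparison principle that is uniform in the scale, so information on the random dispersal problem can be carried back to the nonlocal one. As in \cite{ShXi}, we take
\begin{equation}\label{scaling}
k(z)=k_\delta(z):=\delta^{-N}k_0(z/\delta),\qquad \nu=\nu_\delta:=C_0/\delta^2,
\end{equation}
and we denote the resulting dispersal operator by $L_\delta$. Thus we study
\begin{equation}\label{main}
L_\delta u=W'(u),\qquad x\in\R^N,\quad N\ge2,
\end{equation}
under the following standing assumption.

\medskip
\noindent{\bf (H0)} {\it $k_0\in C^2(\R^N)$ is nonnegative, even and compactly supported, $\int k_0=1$, and $C_0\int k_0(z)\,z\otimes z\,dz=2I$.}
\medskip

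The last condition is only a normalization, since a linear change of variables achieves it. For small $\delta$ and each unit vector $\omega$, equation \eqref{main} has a front $g_{\delta,\omega}(\omega\cdot x)$ whose profile is close to $g_0(t)=\tanh(t/\sqrt2)$ (see Proposition \ref{front-prop}). We call a solution of \eqref{main} {\it planar} if it is $\pm1$ or $g_{\delta,\omega}(\omega\cdot x-c)$ for some $\omega$ and $c$. Planar solutions of \eqref{random} are defined in the same way with $g_0$.

First, we investigate the limits of stable solutions as $\delta\to0$. Convergence to \eqref{random} holds only on bounded sets. It does not see a slow bending of the zero set, nor several distant layers. The following theorem accounts for both.

\medskip
\noindent{\bf Theorem A.} {\it Let $N\le10$ and $\delta_j\to0$, and let $u_j$ be a non-planar stable solution of \eqref{main} with $\delta=\delta_j$. Along a subsequence, one of the following holds.
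\begin{itemize}
\item[(1)] Suitable translates of $u_j$ converge in $C^2_{\rm loc}$ to a non-planar stable solution of \eqref{random}.
\item[(2)] The sets $\Gamma_j=\{u_j=0\}$ are smooth hypersurfaces, and there is a complete, connected, injectively immersed minimal hypersurface $\Sigma\subset\R^N$ of bounded curvature, not a hyperplane, whose universal cover is stable. Moreover, there are $p_j\in\R^N$ and $r_j\to\infty$ such that each point of $\Sigma$ has a neighborhood in $\Sigma$ that is a $C^1$ limit of graphs contained in $(\Gamma_j-p_j)/r_j$.
\end{itemize}}

Secondly, we classify stable solutions. In low dimensions, alternative (1) is excluded by the results on \eqref{random} quoted above, and alternative (2) by the stable Bernstein theorem. We obtain

\medskip
\noindent{\bf Theorem B.} {\it Let $N\le6$. There is $\delta_0>0$, depending only on $k_0$, such that for $0<\delta<\delta_0$ every stable solution of \eqref{main} is planar.}
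\medskip

Thirdly, we consider De Giorgi's conjecture in its original form, with no condition at infinity. Here one more dimension is gained.

\medskip
\noindent{\bf Theorem C.} {\it Let $N\le7$. There is $\delta_0>0$, depending only on $k_0$, such that for $0<\delta<\delta_0$ every monotone solution of \eqref{main} is planar.}

\begin{remark}
Theorem A uses no classification result. Theorems B and C use the results stated in Propositions \ref{ac-prop} and \ref{min-prop}, some of which are recent preprints. For Theorem B with $N\le3$ and Theorem C with $N\le4$, either of \cite{CFFFS,LLWWWW} can replace \cite{OAI}. We do not prove Theorem B for $N=7$ or Theorem C for $N=8$. The proofs below give these two cases without change if the stable Bernstein theorem, Proposition \ref{min-prop}(1), is granted in $\R^7$.
\end{remark}

\begin{remark}
Theorem B is false for large $\delta$, because of pinning (cf.\ \cite{BaCh}). Let $\nu_\delta\le3/16$ and $P(s)=\nu_\delta s+s^3-s$. On each of the intervals $\pm[\frac34,1]$ we have $P'\ge\nu_\delta+\frac{11}{16}$, and the range of $P$ contains $[-\nu_\delta,\nu_\delta]$. Given any measurable set, use the positive branch of $P^{-1}$ on it and the negative branch off it. Then $u\mapsto P^{-1}(\nu_\delta k_\delta*u)$ is a contraction. Its fixed point solves \eqref{main}, is positive exactly on the given set, and is stable since $W''(u)>0$.
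\end{remark}

Several ideas in the proof of Theorem A come from the study of \eqref{random}. The reduction of clustering stable layers to a Toda system, and its use in dimensions $N\le10$, are due to Wang and Wei \cite{WaWe1,WaWe2} (see also Chodosh and Mantoulidis \cite{ChMa}). We use Farina's argument \cite{Far} for the limiting inequality, Simon's scaling approach to Schauder estimates \cite{Sim}, and second inner variations as in Le \cite{Le}. Unlike \cite{WaWe1,WaWe2}, we do not expand the equation in Fermi coordinates. We use two exact nonlocal identities instead, for which a first order approximation of each layer is enough.

Section 2 contains estimates that are uniform in $\delta$, the construction of the fronts, and the two identities. Theorem A is proved in section 3, and Theorems B and C in section 4.

\section{Uniform Estimates and Planar Fronts for Rescaled Nonlocal Dispersal Equations}

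This section collects the properties of \eqref{main} that hold uniformly as $\delta\to0$. From now on $\delta$ is small, and in particular $k_\delta$ is supported in $B_1$. Constants $C,c>0$ are independent of $\delta$ and are not affected by rotating the kernel, so we rotate coordinates freely. We write $x=(x',x_N)$ and
\[
K=C_0k_0,\qquad \nabla_zw(x)=\frac{w(x+\delta z)-w(x)}{\delta},\qquad c_0=\int_\R (g_0')^2=\frac{2\sqrt2}{3}.
\]

\subsection{Comparison principle and regularity}

Since $K$ is even, Taylor's formula gives
\begin{equation}\label{taylor}
L_\delta w(x)=\int K(z)\int_0^1(1-s)\,\nabla^2w(x+s\delta z)[z,z]\,ds\,dz.
\end{equation}
Hence $L_\delta w_\delta\to\Delta w$ whenever $w_\delta\to w$ in $C^2_{\rm loc}$.

\begin{proposition}[Comparison principle]\label{comp-prop}
Let $\Omega^+$ be the $1$-neighborhood of a set $\Omega\subset\R^N$. Let $w$ be measurable, locally bounded, and bounded above on $\Omega^+$. If $w\le0$ on $\Omega^+\setminus\Omega$ and $L_\delta w\ge w$ on $\Omega\cap\{w>0\}$, then $w\le0$ on $\Omega$.
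\end{proposition}

\begin{proof}
Suppose $m=\sup_\Omega w>0$. On $\Omega\cap\{w>0\}$ we have $w\le L_\delta w\le\nu_\delta(m-w)$. This fails where $w$ is close to $m$.
\end{proof}

Put $\kappa=1.4$ and $c_*=1.98$, so that $\kappa^2<c_*<2$. Fix $\sigma>0$ such that $W''\ge c_*$ on $[1-2\sigma,1]$. Let $\langle x\rangle=(R_0^2+|x|^2)^{1/2}$. By \eqref{taylor}, we can fix $R_0$ so large that, for small $\delta$,
\begin{equation}\label{barrier}
L_\delta\Phi\le c_*\Phi\qquad\text{for }\Phi=\langle x\rangle^{7/4}\text{ and for }\Phi=e^{\kappa\langle x\rangle}.
\end{equation}

\begin{proposition}\label{reg-prop}
For small $\delta$ and all $m\ge0$ the following hold.
\begin{itemize}
\item[(1)] Every solution $u$ of \eqref{main} is smooth, $|u|\le1$, and $|\nabla^mu|\le C_m$.
\item[(2)] Let $w$ be bounded and $L_\delta w=aw$, where $a$ and each of its derivatives are bounded independently of $\delta$. If $|w|\le\Phi$ and $\Phi(x+y)\le C\Phi(x)e^{2|y|}$ for all $x,y$, then $|\nabla^mw|\le C_m\Phi$.
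\item[(3)] If $u$ solves \eqref{main} and $u\ge1-\sigma$ on $B_R(x_0)$, then $|\nabla^m(1-u)(x_0)|\le C_me^{-\kappa R}$.
\end{itemize}
\end{proposition}

\begin{proof}
For $b>0$ and bounded $F$ we have
\[
(b-L_\delta)^{-1}F=\frac{F}{b+\nu_\delta}+G*F,\qquad G=\sum_{n\ge1}\frac{\nu_\delta^n}{(b+\nu_\delta)^{n+1}}\,k_\delta^{*n}.
\]
Since $0\le k_0\in C_c^2$, we have $|\nabla k_0|^2\le Ck_0$. Stam's inequality \cite{Sta} says that the Fisher information of an $n$-fold convolution is at most $1/n$ times that of one factor. Thus $\int|\nabla k_\delta^{*n}|^2/k_\delta^{*n}\le C/(n\delta^2)$. Evenness gives $\int k_\delta e^{\pm4\sqrt Nx_i}\le1+C\delta^2$, and hence $\int k_\delta^{*n}e^{4|x|}\le Ce^{Cn\delta^2}$. By the Cauchy--Schwarz inequality, for a fixed large $b$ and small $\delta$,
\begin{equation}\label{green}
\int(G+|\nabla G|)e^{2|x|}dx\le C\delta^2\sum_{n\ge1}\big(1+(n\delta^2)^{-1/2}\big)e^{-n\delta^2}\le C.
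\end{equation}

(1) Proposition \ref{comp-prop}, applied to $\pm u-1$, gives $|u|\le1$. Moreover,
\[
\frac{\nu_\delta u+W'(u)}{b+\nu_\delta}=G*\big(bu-W'(u)\big).
\]
The left side is a polynomial in $u$ with bounded coefficients and derivative at least $1/2$. By \eqref{green}, convolution with $G$ gains one derivative. The assertion follows by induction on $m$.

(2) The same induction applies to the identity $\frac{\nu_\delta+a}{b+\nu_\delta}w=G*((b-a)w)$.

(3) The function $w=1-u$ satisfies $L_\delta w=u(1+u)w$, and $u(1+u)\ge c_*$ on $B_R(x_0)$. By \eqref{barrier} and Proposition \ref{comp-prop}, $w\le2e^{\kappa(\langle x-x_0\rangle-R)}$ everywhere. Now apply (2).
\end{proof}

In particular, as $\delta\to0$, any sequence of stable solutions of \eqref{main} has a subsequence that converges in $C^2_{\rm loc}$ to a stable solution of \eqref{random}.

\subsection{Planar fronts}

The existence of fronts is known (see \cite{BFRW}). We construct them by perturbation because we need their dependence on $\delta$ and on the direction. Let $\lambda_{\delta,\omega}$ be the positive root of
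\[
\delta^{-2}\int K(z)[\cosh(\delta\lambda\,z\cdot\omega)-1]dz=2.
\]
By the implicit function theorem, $\lambda_{\delta,\omega}\to\sqrt2$ in $C^1(S^{N-1})$ as $\delta\to0$.

\begin{proposition}\label{front-prop}
For small $\delta$ there are odd functions $g_{\delta,\omega}=g_{\delta,-\omega}$, $\omega\in S^{N-1}$, such that $g_{\delta,\omega}(\omega\cdot x)$ solves \eqref{main} and the following hold.
\begin{itemize}
\item[(1)] $g_{\delta,\omega}-g_0\to0$ in $C^1(S^{N-1};H^2(\R))$ as $\delta\to0$.
\item[(2)] The function $e^{\lambda_{\delta,\omega}t}(1-g_{\delta,\omega}(t))-2$ and each of its derivatives are uniformly bounded, and they tend to $0$ as $(\delta,t)\to(0,+\infty)$, uniformly in $\omega$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $L_{\delta,\omega}$ be the action of $L_\delta$ on functions of $t=\omega\cdot x$. We look for $g=g_0+\phi$ with $\phi\in H^2(\R)$ odd. The equation is
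\begin{equation}\label{fixed}
\phi=(2-L_{\delta,\omega})^{-1}\big[L_{\delta,\omega}g_0-g_0''+2\phi-W'(g_0+\phi)+W'(g_0)\big].
\end{equation}
The resolvent has the symbol $m(\tau)=[2+\delta^{-2}(\hat K(0)-\hat K(\delta\tau\omega))]^{-1}$. By (H0),
\[
\hat K(0)-\hat K(y)\ge c\min\{|y|^2,1\},\qquad |y||\nabla\hat K(y)|+|y|^2|\nabla^2\hat K(y)|\le C\min\{|y|^2,1\}.
\]
So $m$ and its first two derivatives in $\omega$ are bounded by $C/(1+\min\{\tau^2,\delta^{-2}\})$. They also converge locally uniformly in $\tau$. Hence $m\to(2+\tau^2)^{-1}$ in $C^1(S^{N-1};L^\infty)$. By \eqref{taylor}, $L_{\delta,\omega}g_0-g_0''\to0$ in $C^1(S^{N-1};H^2)$. The linearization of \eqref{fixed} at $\delta=0$, $\phi=0$ is $(2-\p_t^2)^{-1}(-\p_t^2+W''(g_0))$. It is a compact perturbation of the identity with kernel $\R g_0'$, so it is invertible on odd functions. The implicit function theorem gives (1). Its uniqueness statement gives $g_{\delta,\omega}=g_{\delta,-\omega}$.

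(2) Put $v=1-g_{\delta,\omega}$ and $\lambda=\lambda_{\delta,\omega}$. By (1) and Proposition \ref{reg-prop}(3),
\[
0\le(2-L_{\delta,\omega})v=v^2(3-v)\le Ce^{-2\kappa t}.
\]
Also $(2-L_{\delta,\omega})e^{-\lambda t}=0$ and $(L_{\delta,\omega}-2)e^{-2t}\ge2e^{-2t}$. Given $s>0$, choose $t_0$ large and then $\delta$ small. Since $1-g_0(t)\sim2e^{-\sqrt2t}$,
\[
(2-s)e^{-\lambda t}\le v(t)\le(2+s)e^{-\lambda t}-e^{-2t}
\]
on $[t_0-1,t_0]$. By Proposition \ref{comp-prop} this holds for all $t\ge t_0$. Thus $v\le Ce^{-\lambda t}$ on $\R$, and Proposition \ref{reg-prop}(2) gives the same bound for the derivatives. The convergence of the derivatives follows by interpolation.
\end{proof}

\subsection{Two identities}

Let $\psi=\p_Nu$. Define the energy density $E[u]$ and a vector field $J[u]=(J',J_N)$ by
\begin{align*}
E[u]&=\frac14\int K(z)(\nabla_zu)^2dz+W(u),\\
J[u](x)&=\frac12\int_0^1\!\!\int K(z)\,z\,\nabla_zu(x-s\delta z)\,\psi(x+(1-s)\delta z)\,dz\,ds-E[u](x)\,\eN .
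\end{align*}
This is a stress of the Irving--Kirkwood type \cite{IrKi}. It satisfies
\begin{equation}\label{J-local}
J[u](x)=\psi\nabla u-\big(\tfrac12|\nabla u|^2+W(u)\big)\eN+O\big(\delta\|\nabla u\|_{C^1(B_1(x))}^2\big).
\end{equation}

\begin{lemma}\label{id-lm}
If $u$ solves \eqref{main}, then $\dv J[u]=0$. Moreover, for bounded compactly supported $\Theta$,
\begin{equation}\label{ground}
Q(\psi\Theta)=\frac12\iint K(z)\,\psi(x)\psi(x+\delta z)\,(\nabla_z\Theta(x))^2\,dz\,dx.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_0^1z\cdot\nabla F(x-s\delta z)ds=[F(x)-F(x-\delta z)]/\delta$. Since $K$ is even, the divergence of the first term of $J$ is therefore
\[
\frac1{2\delta}\int K\,\nabla_zu(x)\,[\psi(x+\delta z)+\psi(x)]dz=\psi L_\delta u+\frac12\int K\,\nabla_zu\,\nabla_z\psi\,dz=\p_NE[u].
\]
Next, $L_\delta\psi=W''(u)\psi$ gives $(-L_\delta+W''(u))(\psi\Theta)=-\delta^{-1}\int K\psi(x+\delta z)\nabla_z\Theta\,dz$. Multiplying by $\psi\Theta$, integrating and symmetrizing, we get \eqref{ground}.
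\end{proof}

Since $L_\delta$ is bounded on $L^2$, \eqref{stable} extends to all $\xi\in L^2$. Identity \eqref{ground} also shows that monotone solutions are stable.

For $y\in\R^{N-1}$ with $|y|\le1$, let $\omega=(-y,1)/\sqrt{1+|y|^2}$, $g=g_{\delta,\omega}$ and $U=\pm g(\omega\cdot x)$. Define
\[
\A_\delta(y):=-\int_\R J'[U](t\eN)dt=-\frac12\int_0^1\!\!\int K(z)\,z'\,(z\cdot\omega)\int_\R g'(t)g'(t+s\delta z\cdot\omega)\,dt\,dz\,ds.
\]
By Proposition \ref{front-prop}(1),
\begin{equation}\label{flux}
\A_\delta(y)\to\frac{c_0\,y}{\sqrt{1+|y|^2}}\qquad\text{in }C^1(\{|y|\le1\})\text{ as }\delta\to0.
\end{equation}

\section{Limits of Stable Solutions of Nonlocal Dispersal Equations}

This section proves Theorem A. We first compare the solution with a planar front near each of its zeros and derive an equation for the zero set. We then treat two cases in separate subsections, according to whether the interaction between layers or the bending of a layer dominates.

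Throughout the section we assume that alternative (1) fails, that is,

\medskip
\noindent{\bf (H1)} {\it for every sequence $x_j$, every subsequential limit of $u_j(x_j+\cdot)$ is planar.}
\medskip

\noindent We drop the index $j$ and take it large. The symbol $o(\cdot)$ refers to $j\to\infty$.

\subsection{Basic properties}

Let $R_1=g_0^{-1}(1-\sigma)+3$. By (H1), $|u(x)|\ge1-\sigma$ whenever $\dist(x,\Gamma)\ge R_1$. So Proposition \ref{reg-prop}(3) gives
\begin{equation}\label{decay}
1-|u|+|\nabla u|+|\nabla^2u|\le Ce^{-\kappa\dist(x,\Gamma)}.
\end{equation}
In particular $\Gamma\ne\emptyset$, since $u\not\equiv\pm1$. By (H1) again, $|\nabla u|\ge c$ on $\Gamma$. Thus $\Gamma$ is a properly embedded smooth hypersurface with unit normal $\n=\nabla u/|\nabla u|$. For $p\in\Gamma$ put
\[
U_p(x)=g_{\delta,\n(p)}\big(\n(p)\cdot(x-p)\big).
\]
Then (H1) gives
\begin{equation}\label{local}
\sup_{p\in\Gamma}\|u-U_p\|_{C^2(B_R(p))}\to0\qquad\text{for every fixed }R.
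\end{equation}

Let $d_\Gamma$ be the intrinsic distance on $\Gamma$, which is infinite between different components. We measure bending and separation by
\[
\mu=\sup_{0<d_\Gamma(p,q)<\infty}\frac{|\n(p)-\n(q)|}{d_\Gamma(p,q)^{3/4}},\qquad
D=\inf\{|p-q|:\ p,q\in\Gamma,\ d_\Gamma(p,q)>2|p-q|\},
\]
where $\inf\emptyset=\infty$, and we put
\[
\e=\max\{\mu,\ e^{-2\sqrt2D/3}\}.
\]
By \eqref{local}, the curvature of $\Gamma$ tends to $0$ uniformly, and $\Gamma\cap B_R(p)$ lies on a single almost flat graph. Hence $\mu\to0$, $D\to\infty$ and $\e\to0$.

By the definition of $\mu$, there is $c_1>0$ with the following property. For each $p\in\Gamma$, the set $\Gamma$ contains the graph of a function $h$ over the ball of radius $c_1\mu^{-4/3}$ in the tangent plane at $p$, with
\begin{equation}\label{disc}
h(0)=0,\qquad\nabla h(0)=0,\qquad[\nabla h]_{C^{3/4}}\le C\mu,\qquad|\nabla h|\le1/100.
\end{equation}
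We call this graph the {\it disc at $p$}.

\begin{lemma}\label{liouville-lm}
If $\Delta w=W''(g_0(x_N))w$ in $\R^N$ and $|w|\le C\langle x\rangle^{7/4}$, then $w=l(x')g_0'(x_N)$ with $l$ affine.
\end{lemma}

\begin{proof}
The argument is standard. We have $w=(2-\Delta)^{-1}[3(1-g_0^2)w]$. So $w$ and its derivatives are $O(\langle x'\rangle^{7/4}e^{-|x_N|})$. The function $l=c_0^{-1}\int wg_0'\,dx_N$ is harmonic and subquadratic, hence affine. The operator $-\p_t^2+W''(g_0)$ is bounded below by $3/2$ on the orthogonal complement of $g_0'$. Hence $Y=\int(w-lg_0')^2dx_N$ satisfies $\Delta Y\ge3Y$. Since $Y$ grows at most polynomially, comparison with small multiples of $\sum_i\cosh x_i$ gives $Y=0$.
\end{proof}

\begin{lemma}\label{approx-lm}
Let $\gamma=\sup_{p\in\Gamma}\|u-U_p\|_{L^\infty(B_{R_1+3}(p))}$. Then $\e>0$ and $\gamma=o(\e)$, and the second fundamental form of $\Gamma$ is uniformly $o(\e)$. Moreover, for $p\in\Gamma$ and $x\in\R^N$,
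\begin{equation}\label{approx}
|u-U_p|(x)+|\nabla(u-U_p)|(x)\le C\e\langle x-p\rangle^{7/4}+Ce^{\kappa(|x-p|-D)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p,q\in\Gamma$ with $d_\Gamma(p,q)\le2|p-q|$. Integrating along a shortest path, we get
\begin{equation}\label{height}
|\n(q)-\n(p)|\le C\mu|q-p|^{3/4},\qquad|\n(p)\cdot(q-p)|\le C\mu|q-p|^{7/4}.
\end{equation}
Together with Proposition \ref{front-prop}(1), this gives
\begin{equation}\label{near}
|u-U_p|(x)\le\gamma+|U_q-U_p|(x)\le\gamma+C\mu\langle x-p\rangle^{7/4}\qquad\forall\,x\in B_{R_1+3}(q).
\end{equation}

Take $p=0$ and $\n(p)=\eN$. Put $w=u-U_p$ and $\rho=\min\{D,c\mu^{-4/7}\}$ with $c$ small. By \eqref{height}, $\Gamma\cap B_\rho\subset\{|x_N|\le1\}$. By \eqref{disc}, the disc at $p$ has height at most $1$ over $|x'|<\rho$. Hence \eqref{near} bounds $w$ on $B_\rho\cap\{|x_N|\le R_1+1\}$.

On $\Omega=B_{\rho-R_1}\cap\{|x_N|>R_1+1\}$, both $|u|$ and $|U_p|$ are at least $1-\sigma$. Both functions have the sign of $x_N$ there, by \eqref{local} and the connectedness of the two halves of $\Omega$. So $L_\delta w=aw$, where $a=u^2+uU_p+U_p^2-1\ge c_*$ on $\Omega$. For large $C$, the function
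\[
\Phi=\gamma+C\mu\langle x\rangle^{7/4}+Ce^{\kappa(\langle x\rangle-D)}
\]
is at least $2$ outside $B_{\rho-R_1}$, and so $|w|\le\Phi$ outside $\Omega$. By \eqref{barrier} and Propositions \ref{comp-prop} and \ref{reg-prop}(2),
\begin{equation}\label{wPhi}
|\nabla^mw|\le C_m\Phi\qquad\text{in }\R^N,\quad m\ge0.
\end{equation}
Since $u$ is not planar, it follows that $\gamma+\e>0$.

Now choose the points $p=p_j$ arbitrarily. We have $e^{-\kappa D}\le\e^{1.4}$. By \eqref{wPhi}, a subsequence of $w/(\gamma+\e)$ converges in $C^2_{\rm loc}$ to a function as in Lemma \ref{liouville-lm}. Since $w(0)=0$ and $\nabla_{x'}w(0)=0$, the limit is zero. Therefore the left side of \eqref{local} is $o(\gamma+\e)$. This gives $\gamma=o(\e)$ and $\e>0$. It also gives the curvature bound, because $\nabla_{x'}^2u(0)=\nabla_{x'}^2w(0)$. Finally, \eqref{approx} follows from \eqref{wPhi}.
\end{proof}

Define $T$ by $e^{-2\sqrt2T}=\e^{3/2}$. Then $T\le D/2$ and $T=O(|\log\e|)$.

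\begin{lemma}\label{balance-lm}
Suppose that $\Gamma$ contains a graph $x_N=h(x')$ over an open set, with $|\nabla h|\le1/100$. Then
\begin{equation}\label{balance}
\dv\big(\A_\delta(\nabla h)+Z\big)=\Big[J_N-J'\cdot\nabla h\Big]_{x_N=h-T}^{x_N=h+T},\qquad|Z|\le C\e,
\end{equation}
where $J=J[u]$. The right side is $O(\e^{7/5})$.
\end{lemma}

\begin{proof}
Integrate $\dv J=0$ over $h-T<x_N<h+T$. This gives the identity in \eqref{balance} with
\[
Z=-\int_{h-T}^{h+T}J'[u]\,dx_N-\A_\delta(\nabla h).
\]
Let $p=(x',h(x'))$ and $x=p+t\eN$ with $|t|\le T$. By \eqref{height}, the set $\Gamma\cap B_{2T}(p)$ lies within distance $1$ of the tangent plane at $p$. Hence $\dist(x,\Gamma)\ge0.99|t|-1$. Put $\kappa'=0.99\kappa$. By \eqref{decay} and Proposition \ref{front-prop}(2),
\[
|J[u](x)|+|J[U_p](x)|\le Ce^{-2\kappa'|t|},
\]
and the bound for $U_p$ holds for all $t$. Since $e^{-2\kappa'T}\le\e^{7/5}$, this bounds the right side of \eqref{balance}. It also bounds the part $|t|>T$ of the integral that defines $\A_\delta(\nabla h)$. Finally, $J'$ is quadratic in the gradient, so \eqref{approx} gives
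\[
\int_{-T}^T\big|J'[u]-J'[U_p]\big|(p+t\eN)\,dt\le C\int_{-T}^Te^{-\kappa'|t|}\big(\e(1+|t|)^{7/4}+e^{\kappa(|t|-D)}\big)dt\le C\e+Ce^{-D}\le C\e.\qedhere
\]
\end{proof}

Along a subsequence, either $\e=e^{-2\sqrt2D/3}$ for all $j$ (the strong interaction case), or $\e=\mu$ for all $j$ (the weak interaction case).

\subsection{Proof of Theorem A in the strong interaction case}

In this subsection $\e=e^{-2\sqrt2D/3}$, so $D<\infty$ and $T=D/2$. We show that this is impossible for $N\le10$.

\begin{proof}[Proof of Theorem A in the strong interaction case]
Choose $p,q\in\Gamma$ with $d_\Gamma(p,q)>2|p-q|$ and $|p-q|\le D+1$. Take $p=0$ and $\n(p)=\eN$, and put
\[
\lambda=\lambda_{\delta,\eN},\qquad\beta=e^{-\lambda D}=\e^{3/2+o(1)},\qquad\ell=\beta^{-1/2},\qquad\rho=\e^{-4/5}.
\]
Then $D\ll\ell\ll\rho\ll\e^{-1}$.

Let $a\in\Gamma\cap B_\rho$. By \eqref{disc}, the discs at $a$ and at $0$ have slope $O(\e^{1/4})$ over the balls of radius $4\e^{-1}$ in their tangent planes. They do not cross, since $\Gamma$ is embedded. So the angle between these planes is $O(\rho\e+\e^{1/4})=O(\e^{1/5})$. Hence $\Gamma\cap B_\rho$ is covered by ordered graphs $x_N=h_i(x')$ over $|x'|<\e^{-1}$, which lie in $\Gamma$ and satisfy
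\[
|\nabla h_i|\le C\e^{1/5},\qquad|\nabla^2h_i|=o(1).
\]
By the definition of $D$, we have $d_i:=h_{i+1}-h_i\ge D$ for $|x'|\le\rho$. The points $p$ and $q$ lie on different graphs, which must then be consecutive. We label them $h_1<h_2$, so that $d_1(0)\le D+2$. We put $h_0=-\infty$ or $h_3=+\infty$ if the corresponding graph is absent. Replacing $u$ by $-u$ if necessary, we assume $u>0$ between $h_1$ and $h_2$. All points used below lie in $B_{\rho/2}$.

\medskip
{\it Step 1. The solution between two layers.} Let $P_i(x)=2e^{-\lambda|x_N-h_i(x')|}$ and fix $M>0$. Consider the points $x$ with $|x'|\le M\ell$ for which $|x_N-h_1|$ or $|x_N-h_2|$ lies in $[D/2-M,D/2+M]$. Such a point lies between $h_i$ and $h_{i+1}$ for some $i\in\{0,1,2\}$, and $P_i+P_{i+1}=O(\beta^{1/2})$ there. We claim that, uniformly at these points,
\begin{equation}\label{gap}
1-|u|=P_i+P_{i+1}+o(\beta^{1/2}),\quad\text{together with derivatives of order at most two.}
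\end{equation}

We may assume $u(x)>0$. Let $a^-$ and $a^+$ be the points of the graphs of $h_i$ and $h_{i+1}$ on the vertical line through $x$. Put $V^\pm=U_{a^\pm}$ if $|a^\pm-x|\le2D$, and $V^\pm=1$ otherwise. Let $V=V^++V^--1$. On $B_D(x)$,
\[
|L_\delta V-W'(V)|\le C(1-V^+)(1-V^-)\le Ce^{-\kappa D}\le C\e.
\]
Let
\[
\Omega=\{y\in B_{D-1}(x):\ h_i(y')+R_1+1<y_N<h_{i+1}(y')-R_1-1\}.
\]
On $\Omega$ we have $u,V\ge1-2\sigma$. A point of $\Omega^+\setminus\Omega$ lies either outside $B_{D-1}(x)$, or within distance $R_1+1$ of one of the two graphs. In the second case $|u-V|\le C\e D^2$ there, by \eqref{near} and the decay of the other front. We apply Proposition \ref{comp-prop} on $\Omega$ to
\[
\pm(u-V)(y)-C\e D^2-Ce^{\kappa(\langle y-x\rangle-D)}
\]
and obtain $|u-V|\le C\e D^2$ on $B_1(x)$. Derivatives of $u-V$ of every order are uniformly bounded. So interpolation gives $\|u-V\|_{C^2(B_1(x))}\le\e^{4/5}=o(\beta^{1/2})$. Finally, $\n(a^\pm)=\mp\eN+O(\e^{1/5})$ and $D\e^{1/5}\to0$. By Proposition \ref{front-prop}(2), $1-V^-$ and $1-V^+$ therefore agree with $P_i$ and $P_{i+1}$ up to $o(\beta^{1/2})$ in $C^2(B_1(x))$. This proves \eqref{gap}.

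\medskip
{\it Step 2. The equation for the distance.} At the points of Step 1, \eqref{J-local} and \eqref{gap} give $J'=o(\beta)$ and
\[
J_N=(P_i-P_{i+1})^2-(P_i+P_{i+1})^2+o(\beta)=-16e^{-\lambda d_i}+o(\beta).
\]
Subtracting the equations \eqref{balance} for $h_2$ and $h_1$, we get
\[
\dv\big(\A_\delta(\nabla h_2)-\A_\delta(\nabla h_1)+O(\e)\big)=16\big(2e^{-\lambda d_1}-e^{-\lambda d_0}-e^{-\lambda d_2}\big)+o(\beta).
\]
Let $\phi_j(y)=d_1(\ell y)-D$. Then $\phi_j\ge0$ and $\phi_j(0)\le2$. By \eqref{flux} and $\e\ell\to0$, on every fixed ball of $\R^{N-1}$ we have
\[
\dv\big((c_0I+o(1))\nabla\phi_j+o(1)\big)=F_j,\qquad-C\le F_j\le32e^{-\lambda\phi_j}+o(1),
\]
where the errors are uniform. We apply the Harnack inequality, the H\"older estimate and the energy estimate for equations in divergence form (see \cite[Chapter 8]{GiTr}). A subsequence of $\phi_j$ converges to some $\phi$, locally uniformly and weakly in $H^1_{\rm loc}(\R^{N-1})$. Since $32\sqrt2/c_0=48$, the continuous function $f=-\sqrt2\phi$ satisfies
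\begin{equation}\label{toda}
-\Delta f\le48e^f\qquad\text{weakly in }\R^{N-1}.
\end{equation}

\medskip
{\it Step 3. The stability inequality.} We claim that
\begin{equation}\label{toda-stable}
48\int e^f\eta^2\le\int|\nabla\eta|^2\qquad\forall\,\eta\in C_c^\infty(\R^{N-1}).
\end{equation}
Fix $\eta$, a function $\chi\in C_c^\infty(\R)$, and $0<s<1$. Put
\[
m=\frac{h_1+h_2}2,\qquad m^-=h_1-\min\Big\{\frac{d_0}2,\frac D2+|\log s|\Big\},\qquad m^+=h_2+\min\Big\{\frac{d_2}2,\frac D2+|\log s|\Big\}.
\]
By Step 2, $d_1-D$ is bounded when $x'/\ell$ is bounded. So \eqref{gap} applies near the graphs of $m$ and $m^\pm$. For $\psi=\p_Nu$ and large $j$ it gives
\begin{equation}\label{psi-small}
|\psi|\le Cs\beta^{1/2}\quad\text{within vertical distance $2s$ of these three graphs},
\end{equation}
with $C$ independent of $s$. For bounded $t=x_N-m(x')$ it also gives
\begin{equation}\label{psi-mid}
\psi=e^{-\lambda d_1/2}\Psi(t)+o(\beta^{1/2}),\qquad\Psi(t)=-4\sqrt2\sinh(\sqrt2t).
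\end{equation}

Let $\theta(x)$ be $1$ for $m^-+s\le x_N\le m-s$, be $-1$ for $m+s\le x_N\le m^+-s$, be $0$ for $x_N\notin[m^--s,m^++s]$, and interpolate linearly in $x_N$ in between. For bounded $t$ we have $\theta=\theta_s(t)$, where $\theta_s(t)\to-{\rm sgn}\,t$ as $s\to0$. We use the test function $\psi\Theta+\zeta$, where
\[
\Theta=\eta(x'/\ell)\,\theta,\qquad\zeta=\eta(x'/\ell)\,e^{-\lambda d_1/2}\chi(t).
\]

First we estimate $Q(\psi\Theta)$ by \eqref{ground}. We have $|\nabla\Theta|\le C/s$. By \eqref{psi-small}, the points within vertical distance $3s/2$ of the three graphs contribute at most $Cs\beta\ell^{N-1}=Cs\ell^{N-3}$. At all other points $\theta(x+\delta z)=\theta(x)$, so only $\eta$ is differenced. By \eqref{decay} and \eqref{local}, the integral of $\psi(x)\psi(x+\delta z)$ in $x_N$ across each of the two layers tends to $c_0$. Hence
\[
\limsup\,\ell^{3-N}Q(\psi\Theta)\le2c_0\int|\nabla\eta|^2+Cs.
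\]
Next, by \eqref{taylor},
\[
(-L_\delta+W''(u))\zeta=\eta(x'/\ell)\,e^{-\lambda d_1/2}(2\chi-\chi'')(t)+o(\beta^{1/2}),
\]
and the left side vanishes outside the $1$-neighborhood of the support of $\zeta$. So \eqref{psi-mid} gives
\[
\ell^{3-N}\big[Q(\psi\Theta+\zeta)-Q(\psi\Theta)\big]\to\int e^f\eta^2dy\int_\R(2\Psi\theta_s+\chi)(2\chi-\chi'')\,dt.
\]
We use $Q(\psi\Theta+\zeta)\ge0$ and then let $s\to0$. Since $\int|\Psi|(2\chi-\chi'')dt=-16\chi(0)$, we get
\[
0\le2c_0\int|\nabla\eta|^2+\Big(-32\chi(0)+\int_\R(\chi'^2+2\chi^2)\,dt\Big)\int e^f\eta^2.
\]
As $\chi\to4\sqrt2e^{-\sqrt2|t|}$ in $H^1(\R)$, the bracket tends to $-64\sqrt2=-96c_0$. This proves \eqref{toda-stable}.

\medskip
{\it Step 4. Contradiction.} We follow \cite{Far}. Let $0<\alpha<2$. Test \eqref{toda} with $e^{2\alpha f}\eta^2$, and use $e^{\alpha f}\eta$ in \eqref{toda-stable}. This gives
\begin{align*}
2\alpha\int e^{2\alpha f}|\nabla f|^2\eta^2&\le48\int e^{(2\alpha+1)f}\eta^2+\frac1{2\alpha}\int e^{2\alpha f}\Delta(\eta^2),\\
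48\int e^{(2\alpha+1)f}\eta^2&\le\alpha^2\int e^{2\alpha f}|\nabla f|^2\eta^2+\int e^{2\alpha f}\big(|\nabla\eta|^2-\tfrac12\Delta(\eta^2)\big).
\end{align*}
Since $\alpha/2<1$, it follows that
\[
\int e^{(2\alpha+1)f}\eta^2\le C_\alpha\int e^{2\alpha f}\big(|\nabla\eta|^2+|\Delta(\eta^2)|\big).
\]
Let $\eta$ be the fifth power of a standard cutoff between $B_R$ and $B_{2R}$. H\"older's inequality gives
\[
\int_{B_R}e^{(2\alpha+1)f}\le C_\alpha R^{N-1-2(2\alpha+1)}.
\]
For $N\le10$ and $\alpha$ close to $2$, the exponent is negative. Letting $R\to\infty$ contradicts $e^f>0$. So the strong interaction case does not occur.
\end{proof}

\subsection{Proof of Theorem A in the weak interaction case}

In this subsection $\e=\mu>0$, and we put $r=\mu^{-4/3}$. We show that alternative (2) holds.

\begin{proof}[Proof of Theorem A in the weak interaction case]
Choose $p,q\in\Gamma$ such that
\[
0<d:=d_\Gamma(p,q)<\infty,\qquad|\n(p)-\n(q)|\ge\tau/2,\quad\text{where }\tau=\mu d^{3/4}.
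\]
Then $\tau\le4$, so $d\le Cr$. The curvature of $\Gamma$ is $o(\mu)$ by Lemma \ref{approx-lm}, so $d\to\infty$. We take $p=0$.

\medskip
{\it Step 1. $\tau$ is bounded away from zero.} Suppose $\tau\to0$ along a subsequence, that is, $d/r\to0$. Let $h$ describe the disc at $p$, and put $\tilde h(y)=h(dy)/(\tau d)$. By \eqref{disc}, a subsequence of $\tilde h$ converges in $C^1_{\rm loc}(\R^{N-1})$ to a function $h_\infty$ with $|\nabla h_\infty(y)|\le C|y|^{3/4}$. By the choice of $q$, $\nabla h_\infty\not\equiv0$. We subtract the constant $\A_\delta(0)$ in \eqref{balance} and use \eqref{flux}. On bounded sets this gives
\[
\dv\big((c_0I+o(1))\nabla\tilde h+O(\mu/\tau)\big)=O(\mu^{7/5}d/\tau).
\]
Here $\mu/\tau=d^{-3/4}\to0$ and $\mu^{7/5}d/\tau=\mu^{2/5}d^{1/4}\le C\mu^{1/15}\to0$. So $h_\infty$ is harmonic. Its gradient is sublinear and vanishes at $0$, hence everywhere. This is a contradiction.

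\medskip
{\it Step 2. The limit at scale $r$.} Let $\M_j=\Gamma/r$. By \eqref{disc}, the rescaled discs are graphs over balls of radius $c_1$ with uniformly bounded $C^{1,3/4}$ norms. The set of all such graphs with center in a given compact set is compact in $C^1$. We pass to a subsequence along which the families of discs of $\M_j$ converge in this space, locally in the Hausdorff sense. After rescaling, the right side of \eqref{balance} is $O(\mu^{7/5}r)=o(1)$. By \eqref{flux}, every limit disc is a weak solution of the minimal surface equation. So it is smooth, with uniform interior estimates.

The discs of $\M_j$ do not cross each other. Hence two limit discs that meet at an interior point are tangent and ordered near it, and they coincide near it by the strong maximum principle. The union $\M$ of the limit discs is thus a minimal lamination: it is a closed set, and a disjoint union of complete, connected, injectively immersed minimal hypersurfaces (the leaves) of uniformly bounded curvature.

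The rescaled shortest paths from $p$ to $q$ have bounded length, and by Step 1 the normal turns by a definite angle along them. So the leaf through $0$ is not a hyperplane. It remains to find a non-flat leaf whose universal cover is stable.

\medskip
{\it Step 3. Limit leaves.} Call a point of $\M$ {\it isolated} if $\M$ coincides near it with a single disc. Suppose that a non-flat leaf $\Sigma$ has a point $a$ that is not isolated. We use a standard argument (cf.\ \cite{MPR}). There are points of $\M$ off the disc at $a$ that converge to $a$. The leaves through them lift to normal graphs of nowhere vanishing functions $w_i\to0$, over domains that exhaust the universal cover of $\Sigma$. By the Harnack inequality, a subsequence of $w_i/w_i(a)$ converges to a positive Jacobi field. So the universal cover is stable (see \cite{FCS}), and alternative (2) holds.

We may therefore assume that all points of non-flat leaves are isolated. The flat leaves are parallel hyperplanes and form a closed set. So the leaf $\Sigma$ through $0$ lies in a convex component of the complement of this set, and it is properly embedded there. Hence $\Sigma$ is two-sided. We denote its unit normal again by $\n$.

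\medskip
{\it Step 4. Stability of an isolated leaf.} Let $\eta\in C_c^\infty(\Sigma)$. Let $\Sigma_0\Subset\Sigma$ be a connected open set containing its support. Choose a tubular neighborhood $V$ of $\Sigma_0$ so thin that $\overline V\cap\M=\overline{\Sigma_0}$. For large $j$, the normal projection $\M_j\cap V\to\Sigma_0$ is a covering of some finite degree $m_j\ge1$, and its local sheets converge to $\Sigma_0$ uniformly in $C^1$. The numbers $m_j$ need not be bounded.

Extend $\eta\n$ to a field $X\in C_c^\infty(V;\R^N)$ that is constant along normal segments near $\Sigma_0$. Then $B=\nabla X$ satisfies $B\n=0$ on $\Sigma_0$. Put $Y(x)=rX(x/r)$, $u_t=u\circ({\rm id}+tY)^{-1}$, and
\[
\mathcal E(t)=\int_{\mathcal B}E[u_t]\,dx,
\]
where $\mathcal B$ is a ball containing the $1$-neighborhood of the support of $Y$. Since $u$ is a stable solution, $\mathcal E''(0)=Q(Y\cdot\nabla u)\ge0$. With $\jmath_t=\det(I+t\nabla Y)$, a change of variables gives
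\[
\mathcal E(t)=\int_{\mathcal B}\Big[\frac14\int K(z+t\nabla_zY)\,(\nabla_zu)^2\,\jmath_t(x+\delta z)\,dz+W(u)\Big]\jmath_t(x)\,dx.
\]
We differentiate twice at $t=0$, which is possible because $K\in C_c^2$. We then replace $\nabla_zY$, $\nabla Y(x+\delta z)$ and $\nabla_zu$ by $Bz$, $B$ and $z\cdot\nabla u$, where $B=B(x/r)$. By \eqref{decay}, this changes the integrand by $o(1)e^{-2\kappa\dist(x,\Gamma)}$ on the $1$-neighborhood of the support of $Y$, and not at all elsewhere. Since $\Gamma\cap rV$ has area $O(m_jr^{N-1})$, the total error is $o(m_jr^{N-1})$. The substitution $z\mapsto(I+tB)^{-1}z$ and (H0) now yield
\[
\mathcal E''(0)=\int\frac{d^2}{dt^2}\Big|_{t=0}\Big[\Big(\frac12|(I+tB)^{-\top}\nabla u|^2+W(u)\Big)\det(I+tB)\Big]dx+o(m_jr^{N-1}).
\]
By \eqref{decay}, the region $\dist(x,\Gamma)>R$ contributes $O(e^{-\kappa R}m_jr^{N-1})$. In the remaining region we use normal coordinates, \eqref{local}, and $W(g_0)=\frac12(g_0')^2$. Letting $j\to\infty$ and then $R\to\infty$, we get
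\[
0\le\lim\frac{\mathcal E''(0)}{m_jr^{N-1}}=c_0\int_\Sigma\frac{d^2}{dt^2}\Big|_{t=0}\Big[\frac{1+s_t^2}2\det(I+tB)\Big],\qquad s_t=|(I+tB)^{-\top}\n|.
\]
Since $\n\cdot B\n=0$, we have $s_t=1+O(t^2)$, and so $(1+s_t^2)/2=s_t+O(t^4)$. But $s_t\det(I+tB)$ is the area element of $({\rm id}+tX)(\Sigma)$. Thus the second variation of the area of $\Sigma$ in the direction $\eta\n$ is nonnegative. So $\Sigma$ is stable. It then carries a positive Jacobi field by \cite{FCS}, and its universal cover is stable as well. This completes the proof of Theorem A.
\end{proof}

\section{One-dimensional Symmetry of Stable and Monotone Solutions}

We first state the classification results that we use and prove a lemma on minimal graphs. We then deduce Theorems B and C from Theorem A.

\subsection{Basic properties}

\begin{proposition}\label{ac-prop}
Let $u:\R^n\to[-1,1]$ solve $\Delta u=u^3-u$. If $u$ is stable and $n\le7$, or if $u$ is monotone and $n\le8$, then $u$ is planar.
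\end{proposition}

\begin{proof}
See \cite{OAI} for $n=7$ and $n=8$, respectively. Lower dimensions follow by adding variables. For stable solutions with $n\le3$ and monotone solutions with $n\le4$, see also \cite{CFFFS,LLWWWW}.
\end{proof}

\begin{proposition}\label{min-prop}
Each of the following hypersurfaces of $\R^n$ is a hyperplane.
\begin{itemize}
\item[(1)] A complete, connected, two-sided, stable, immersed minimal hypersurface, if $2\le n\le6$.
\item[(2)] An entire minimal graph, if $n\le8$.
\item[(3)] A nonempty area minimizing boundary that lies in a half-space.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The case $n=2$ is trivial. See \cite{dCP,FCS} for $n=3$, \cite{ChLi} for $n=4$, \cite{CLMS} for $n=5$, and \cite{Maz} for $n=6$. For (2) and (3), see \cite[Chapter 17]{Giu}.
\end{proof}

\begin{lemma}\label{graph-lm}
Let $3\le N\le7$, and let $\Sigma$ be a complete, connected, two-sided, immersed minimal hypersurface of $\R^N$ with bounded curvature. Then $\Sigma$ is a hyperplane in each of the following cases.
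\begin{itemize}
\item[(1)] $\Sigma$ is stable and $\n\cdot\eN\equiv0$.
\item[(2)] $\Sigma$ is the graph of a smooth function $h$ over an open set $\Omega\subset\R^{N-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $\Sigma=\Sigma'\times\R$. Test functions that vary slowly in $x_N$ show that $\Sigma'$ is stable. Now apply Proposition \ref{min-prop}(1) in $\R^{N-1}$.

(2) By Proposition \ref{min-prop}(2), it suffices to show that $\p\Omega=\emptyset$. Note that $\Sigma$ is stable, because $\n\cdot\eN$ is a positive Jacobi field. Suppose $x_i\in\Omega$ and $x_i\to a\in\p\Omega$. Then $\n(x_i)\cdot\eN\to0$, for otherwise the curvature bound would give $a\in\Omega$. Translate $\Sigma$ vertically by $-h(x_i)$, and take a pointed limit at $(x_i,0)$. On the limit, $\n\cdot\eN$ is a nonnegative Jacobi field with a zero, so it vanishes identically. By (1), the limit is $P\times\R$, where $P\ni a$ is a hyperplane of $\R^{N-1}$.

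Every point of $P$ is a limit of points of $\Omega$ at which $|\nabla h|\to\infty$. Hence $P\subset\p\Omega$. So $\p\Omega$ is a union of hyperplanes, and the connected set $\Omega$ lies on one side of each. Therefore $\Omega$ is a half-space or a slab.

The same argument shows that, near $a$, the vector $\n$ is close to a unit normal of $P\times\R$. So near $a$ the derivative of $h$ in the direction perpendicular to $P$ has a fixed sign. Along each perpendicular segment that ends on $P$ near $a$, the function $h$ is monotone. It is also unbounded, since $\Sigma$ is complete. By monotonicity and continuity, $|h(x)|\to\infty$ as $x\to a$. Thus $\Sigma$ is properly embedded in $\R^N$.

A minimal graph minimizes area in $\Omega\times\R$. Since this set is convex, $\Sigma$ minimizes area in $\R^N$. By Proposition \ref{min-prop}(3), $\Sigma$ is a hyperplane parallel to $P\times\R$. This is impossible for a graph.
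\end{proof}

\subsection{Proofs of Theorems B and C}

\begin{proof}[Proof of Theorem B]
If the theorem fails, there are $\delta_j\to0$ and non-planar stable solutions $u_j$. Alternative (1) of Theorem A contradicts Proposition \ref{ac-prop}. Alternative (2) contradicts Proposition \ref{min-prop}(1), applied to the universal cover of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The case $N=2$ follows from Theorem B, so let $3\le N\le7$. If the theorem fails, there are $\delta_j\to0$, unit vectors $\omega_j$, and non-planar solutions $u_j$ with $\omega_j\cdot\nabla u_j>0$. We may assume $\omega_j\to\eN$. The $u_j$ are stable, so Theorem A applies.

In alternative (1), the limit $u$ satisfies $\p_Nu\ge0$. By the strong maximum principle, either $u$ is monotone, or it is independent of $x_N$ and is a stable solution in $\R^{N-1}$. Both contradict Proposition \ref{ac-prop}.

In alternative (2), $\Sigma$ is locally a $C^1$ limit of hypersurfaces on which $\n\cdot\omega_j>0$. So the Jacobi field $\n\cdot\eN$ locally has one sign. By the strong maximum principle and connectedness, it vanishes either everywhere or nowhere on $\Sigma$. In the first case, Lemma \ref{graph-lm}(1) applies to the universal cover of $\Sigma$.

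In the second case, no two points of $\Sigma$ lie on one vertical line. Indeed, by transversality, $\Gamma_j$ would otherwise meet a line parallel to $\omega_j$ twice, which is impossible since $\omega_j\cdot\nabla u_j>0$. So $\Sigma$ is a graph, and Lemma \ref{graph-lm}(2) applies. In both cases $\Sigma$ is a hyperplane, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AmCa} L. Ambrosio and X. Cabr\'e, Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi, {\it J. Amer. Math. Soc.} 13 (2000).

\bibitem{BaCh} P. W. Bates and A. Chmaj, An integrodifferential model for phase transitions: stationary solutions in higher space dimensions, {\it J. Statist. Phys.} 95 (1999).

\bibitem{BFRW} P. W. Bates, P. C. Fife, X. Ren and X. Wang, Traveling waves in a convolution model for phase transitions, {\it Arch. Rational Mech. Anal.} 138 (1997).

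\bibitem{CFFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon and J. Serra, Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional, arXiv:2609.30194.

\bibitem{ChLi} O. Chodosh and C. Li, Stable minimal hypersurfaces in $\R^4$, {\it Acta Math.} 233 (2024).

\bibitem{CLMS} O. Chodosh, C. Li, P. Minter and D. Stryker, Stable minimal hypersurfaces in $\R^5$, arXiv:2401.01492.

\bibitem{ChMa} O. Chodosh and C. Mantoulidis, Minimal surfaces and the Allen--Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates, {\it Ann. of Math.} 191 (2020).

\bibitem{DKW} M. del Pino, M. Kowalczyk and J. Wei, On De Giorgi's conjecture in dimension $N\ge9$, {\it Ann. of Math.} 174 (2011).

\bibitem{DSV} S. Dipierro, J. Serra and E. Valdinoci, Improvement of flatness for nonlocal phase transitions, arXiv:1611.10105.

\bibitem{dCP} M. do Carmo and C. K. Peng, Stable complete minimal surfaces in $\R^3$ are planes, {\it Bull. Amer. Math. Soc.} 1 (1979).

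\bibitem{Far} A. Farina, Stable solutions of $-\Delta u=e^u$ on $\R^N$, {\it C. R. Math. Acad. Sci. Paris} 345 (2007).

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature, {\it Comm. Pure Appl. Math.} 33 (1980).

\bibitem{GhGu} N. Ghoussoub and C. Gui, On a conjecture of De Giorgi and some related problems, {\it Math. Ann.} 311 (1998).

\bibitem{GiTr} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Giu} E. Giusti, {\it Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{HRSV} F. Hamel, X. Ros-Oton, Y. Sire and E. Valdinoci, A one-dimensional symmetry result for a class of nonlocal semilinear equations in the plane, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 469--482.

\bibitem{HaVa} F. Hamel and E. Valdinoci, A one-dimensional symmetry result for solutions of an integral equation of convolution type, arXiv:1506.00109.

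\bibitem{IrKi} J. H. Irving and J. G. Kirkwood, The statistical mechanical theory of transport processes IV, {\it J. Chem. Phys.} 18 (1950).

\bibitem{Le} N. Q. Le, On the second inner variation of the Allen--Cahn functional and its applications, {\it Indiana Univ. Math. J.} 60 (2011).

\bibitem{LLWWWW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu, Stable De Giorgi conjecture of the Allen--Cahn equation in $\R^3$, arXiv:2609.21680.

\bibitem{Maz} L. Mazet, Stable minimal hypersurfaces in $\R^6$, arXiv:2405.14676.

\bibitem{MPR} W. H. Meeks III, J. P\'erez and A. Ros, Limit leaves of an $H$ lamination are stable, {\it J. Differential Geom.} 84 (2010).

\bibitem{OAI} OpenAI, A positive resolution of De Giorgi's conjecture in dimension eight, preprint, September 26, 2026, github.com/openai/math.

\bibitem{RoSi} X. Ros-Oton and Y. Sire, Entire solutions to semilinear nonlocal equations in $\R^2$, arXiv:1505.06919.

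\bibitem{Sav} O. Savin, Regularity of flat level sets in phase transitions, {\it Ann. of Math.} 169 (2009).

\bibitem{Sav2} O. Savin, Rigidity of minimizers in nonlocal phase transitions, arXiv:1610.09295.

\bibitem{ShXi} W. Shen and X. Xie, Approximations of random dispersal operators/equations by nonlocal dispersal operators/equations, {\it J. Differential Equations} 259 (2015).

\bibitem{Sim} L. Simon, Schauder estimates by scaling, {\it Calc. Var. Partial Differential Equations} 5 (1997).

\bibitem{Sta} A. J. Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, {\it Information and Control} 2 (1959).

\bibitem{WaWe1} K. Wang and J. Wei, Finite Morse index implies finite ends, {\it Comm. Pure Appl. Math.} 72 (2019).

\bibitem{WaWe2} K. Wang and J. Wei, Second order estimate on transition layers, {\it Adv. Math.} 358 (2019).

\end{thebibliography}
\end{document}
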